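# Spin-spin correlations in all rows of periodically layered Ising models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Au-Yang and Perk calculated the pair correlation of Ising models with holes in the central rows, where reflection symmetry makes it a scalar Toeplitz determinant, and left the other rows open. Here we treat every row of every periodically layered ferromagnetic Ising model on the square lattice. The spontaneous magnetization of a row equals a spin matrix element on a cylinder only one period around, times an explicit product that is the same for all rows. The correlation along the row is bounded above and below by shifted copies of the diagonal correlation of the uniform lattice, with an explicit amplitude and uniformly through the critical temperature. This gives its asymptotic behavior below, at and above the critical temperature, and in the scaling limit. We also prove the pattern of roots that had been found numerically for the central rows.

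## 1. Introduction

Exact spin correlations of layered Ising models are known mainly along lines of reflection symmetry. Elsewhere one meets $2\times2$ block Toeplitz determinants [3], which are much harder to evaluate. Au-Yang and Perk [1, 2] studied models in which horizontal strips of width $m$ are joined by vertical strings of length $n$. For the central rows they obtained the magnetization and the decay of the correlation above and below the critical temperature $T_c$, assuming a pattern of roots observed numerically. That pattern and the other rows are listed as open problems in [2, section 4]. The correlation at $T_c$ was not calculated.

Early work on the magnetization of layered models is in [4, 5], which we know only through [2]. More recently, Chelkak, Hongler and Mahfouf [6] expressed the magnetization of a layered zig-zag half-plane by Hankel determinants whose size grows with the distance from the boundary. Liu [7] analyzed the block determinant on the interface between two dual half-planes.

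In this paper we solve the row problem for arbitrary periodic layering. The main results are the magnetization formula (19) and the bounds (39), which yield the asymptotic formulae (40)–(43). For the first we use an identity that Basor and Ehrhardt [8] found for a dimer problem. For uniform couplings, (19) reduces to a finite-size formula of Bugrij and Lisovyy [9]. For the second we derive an expansion in positive terms, of the form factor type known for the uniform lattice [10], and compare it term by term with that of the diagonal correlation.

The model has spins $\sigma_{k,j}$ in rows $k$ and columns $j$. The reduced coupling within row $k$ is $H_k=J'_k/k_BT\ge0$, and that between rows $k$ and $k+1$ is $V_k=J_k/k_BT>0$. Both have period $L$, and $d\ge1$ rows of a period have $H_k>0$. The model of [1] has $L=m+n$ and $d=m+1$. As in [1], we first make the horizontal size infinite on a cylinder $p$ periods around, and then let $p\to\infty$. We write
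$$C_k(r)=\langle\sigma_{k,0}\sigma_{k,r}\rangle,\qquad M_k^2=\lim_{r\to\infty}C_k(r).$$

## 2. Transfer matrix approach

### 2.1. Row-to-row transfer

For a function $f$ of $w=e^{i\theta}$, let $f_n$ be its Fourier coefficients, $\tilde f(w)=f(1/w)$ and $\mathbf T_r(f)=(f_{i-j})_{i,j=0}^{r-1}$. Put $x=\frac12(w+1/w)$, $e^{-2V_l^*}=\tanh V_l$ and
$$\mathsf X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad \mathsf Y=\begin{pmatrix}0&-1/w\\-w&0\end{pmatrix},\quad \mathsf J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\tag1$$
One period, starting from row $k$, is represented by
$$\mathsf A(w)=\prod_{l=k}^{k+L-1}e^{2H_l\mathsf X}e^{2V_l^*\mathsf Y}.\tag2$$
We have $\det\mathsf A=1$ and $\tilde{\mathsf A}=\mathsf{XAX}$. Define
$$\Delta=\tfrac12\operatorname{tr}\mathsf A=\cosh\Gamma,\qquad \mathsf N=\mathsf A-\Delta,\qquad R=\Delta^2-1,\qquad \phi=\mathsf N/\sqrt R .\tag3$$
Then $\Delta$ is a polynomial in $x$ independent of $k$, and $\phi$ is traceless with $\phi^2=1$.

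Our starting point is the known Pfaffian formula [1, (A.10), (A.21), (A.32)]. After conjugation by a constant diagonal matrix, it says that the squared correlation on the cylinder of $p$ periods is
$$\det\mathbf T_r\big(\mathsf X(\mathsf A^p-1)(\mathsf A^p+1)^{-1}\big).\tag4$$
The generating function here equals $\tanh(p\Gamma/2)\,\mathsf X\phi$, so $p$ enters only through a scalar factor. Denoting the correlation for $p=1$ by $\bar C_k$, we get
$$C_k(r)^2=\det\mathbf T_r(\chi),\quad \bar C_k(r)^2=\det\mathbf T_r(t\chi),\qquad \chi=\mathsf X\phi,\quad t=\tanh\tfrac12\Gamma.\tag5$$
All these correlations are positive by Griffiths' inequalities.

### 2.2. Column-to-column transfer

The cylinder with $p=1$ also has the symmetric $2^L\times2^L$ transfer matrix
$$\mathcal T(s,s')=\exp\sum_{l=1}^L\Big[\tfrac12V_l(s_ls_{l+1}+s'_ls'_{l+1})+H_ls_ls'_l\Big],\qquad s_{L+1}=s_1.\tag6$$
Use the basis of spin products $\prod_{l\in S}s_l$, which splits into sectors with $|S|$ even and odd. The two vertical factors of $\mathcal T$ have strictly positive entries within each sector. The horizontal factor is diagonal, non-negative, and nonzero in each sector. Hence $\mathcal T$ is strictly positive in each sector.

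By the Perron–Frobenius theorem, the sectors have simple dominant eigenvalues $\lambda_\pm$ with positive unit eigenvectors $|\pm\rangle$, all analytic in $T$. The even one is the largest eigenvalue of (6). Since $s_k$ permutes the basis and exchanges the sectors,
$$\bar M_k\equiv\langle+|s_k|-\rangle>0,\qquad \bar C_k(r)\sim\bar M_k^2\varrho^r,\qquad \varrho=\lambda_-/\lambda_+ .\tag7$$
Here $\sim$ means that the ratio tends to 1. In particular, $\bar M_k$ is positive and analytic at every $T>0$, including $T_c$.

## 3. Mathematical details

### 3.1. The generating function on the unit circle

In a constant unitary basis, $\mathsf X$ becomes $\operatorname{diag}(1,-1)$ and $\mathsf Y$ becomes $\begin{pmatrix}-\cos\theta&\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix}$. Every factor in (2) then has positive diagonal entries, and its off-diagonal entries are non-negative multiples of $\sin\theta$. So in this basis
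$$\mathsf N=\begin{pmatrix}P_0&P_1\sin\theta\\P_2\sin\theta&-P_0\end{pmatrix},\qquad R=P_0^2+P_1P_2\sin^2\theta,\tag8$$
where the $P_i$ are real polynomials in $\cos\theta$ and $P_1,P_2>0$ for all real $\theta$. At $\theta=\pi$ we have $P_0>0$. At $\theta=0$ we have $P_0=\sinh\mu$, where
$$\mu=2\sum_{l=1}^L(H_l-V_l^*).\tag9$$
This decreases strictly with $T$, and its zero is $T_c$. Thus $\Delta>1$ on the unit circle, except at $w=1$ when $T=T_c$.

By (8), $\chi$ is bounded, locally uniformly in the couplings. Dominated convergence justifies the limit $p\to\infty$ in (5) and shows that $C_k(r)$ is continuous in the couplings.

For $T<T_c$ the number $e^{i\psi}=(P_0+i\sqrt{P_1P_2}\sin\theta)/\sqrt R$ never equals $-1$. So $\psi$ is an analytic periodic function, and $\chi$ has the traceless logarithm
$$\psi\begin{pmatrix}0&\sqrt{P_1/P_2}\\-\sqrt{P_2/P_1}&0\end{pmatrix}.$$

### 3.2. The roots

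The arguments in this subsection and the next are adapted from the theory of periodic Jacobi matrices [11]. Conjugation by $\begin{pmatrix}1&w\\w&1\end{pmatrix}$ leaves $\mathsf X$ unchanged and turns $e^{2V^*\mathsf Y}$ into
$$\begin{pmatrix}z&-(z^{-1}-z)x\\0&z^{-1}\end{pmatrix},\qquad z=\tanh V.\tag{10}$$
Hence $\Delta$ is a polynomial in $-x$ with non-negative coefficients. Its degree is $d$, because successive factors $x$ in the trace must be separated by a factor $\sinh2H_l$. With section 3.1 this gives $\Delta>1$ for all real $x<1$.

Suppose that $x$ is not real and $\Delta(x)\in[-1,1]$. Then the product has an eigenvector $y$ whose eigenvalue has modulus 1. Follow $\operatorname{Im}(y_1\bar y_2)$ through one period. The factors $e^{2H\mathsf X}$ preserve it, while (10) changes it by $-(z^{-2}-1)|y_2|^2\operatorname{Im}x$. The total change is zero, so $y_2=0$ at every step. A factor with $H_l>0$ then forces $y_1=0$, which is a contradiction.

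It follows that $\Delta'\ne0$ wherever $-1<\Delta<1$, since otherwise a nearby real value would be taken at non-real points. So the set where $\Delta\in[-1,1]$ consists of $d$ intervals in $[1,\infty)$, which we call bands. They meet at most at endpoints, and $\Delta$ is alternately decreasing and increasing on them. The first is $[x_1,x_1+\ell]$ with $\ell>0$, and $x_1$ is a simple root of $\Delta=1$.

In the variable $w\in(0,1]$, the roots $a_i$ of $\Delta=1$ and $b_i$ of $\Delta=-1$, for $1\le i\le d$, therefore satisfy
$$1\ge a_1>b_1\ge b_2>a_2\ge a_3>b_3\ge\cdots>0.\tag{11}$$
We write $a=a_1$, and put $\alpha=a$ for $T\le T_c$ and $\alpha=1/a$ for $T\ge T_c$. Since $\Delta=\cosh\mu$ at $x=1$ and $x_1=\cosh\ln a$, near $T_c$ we have
$$\ln\alpha=-\mu/\sqrt{-\Delta'(1)}+O(\mu^2).\tag{12}$$
From $t^2=(\Delta-1)/(\Delta+1)$ we obtain $t=t_{\rm g}\,t_+\tilde t_+$, with
$$t_{\rm g}^2=\prod_{i=1}^d\frac{b_i}{a_i},\qquad t_+(w)=(1-aw)^{1/2}h(w),\qquad h(w)^2=\frac{\prod_{i=2}^d(1-a_iw)}{\prod_{i=1}^d(1-b_iw)}.\tag{13}$$

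### 3.3. Signs on the bands

For $0<w<1$, with $c=\cosh2V^*$ and $s=\sinh2V^*$,
$$e^{-2V^*\mathsf Y}\,\partial_we^{2V^*\mathsf Y}=\mathsf J\begin{pmatrix}cs&-s^2/w\\-s^2/w&cs/w^2\end{pmatrix},$$
and the last matrix is positive definite. Since $g^{-1}\mathsf J=\mathsf Jg^{\rm T}$ whenever $\det g=1$, it follows that $\mathsf A^{-1}\partial_w\mathsf A=\mathsf{JW}$ with $\mathsf W$ positive definite. Therefore
$$2\,\partial_w\Delta=\operatorname{tr}(\mathsf{NJW}).\tag{14}$$
The matrix $\mathsf{NJ}$ is real symmetric with determinant $-R$. Inside a band it is thus definite, and by (14) its sign is $\epsilon=\operatorname{sgn}\partial_w\Delta$. This sign alternates from band to band and is $+1$ on the first. Where two bands touch, $\mathsf{NJ}$ is semidefinite and $\partial_w\Delta=0$, so that $\mathsf N=0$.

### 3.4. Results on block Toeplitz determinants

Let $\varphi$ be a $2\times2$ matrix function, analytic near the unit circle, with $\det\varphi>0$ on the circle. Let $G(\varphi)$ be the geometric mean of $\det\varphi$, and let $E(\varphi)=\det\mathbf T_\infty(\varphi)\mathbf T_\infty(\varphi^{-1})$. We use three published results.

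(i) By the Szegő–Widom theorem [12],
$$\det\mathbf T_r(\varphi)/G(\varphi)^r\to E(\varphi).\tag{15}$$
If $\varphi_n=0$ for all $n>L$, then also $E(\varphi)=G(\varphi)^L\det\mathbf T_L(\varphi^{-1})$.

(ii) If $\varphi$ has an analytic traceless logarithm and $f$ is a real analytic scalar function, then [8, section 2]
$$E(e^f\varphi)=E(\varphi)\exp\Big(2\sum_{n\ge1}nf_nf_{-n}\Big).\tag{16}$$

(iii) If $E(\varphi)\ne0$, then $\varphi=u_-u_+=v_+v_-$, where the $+$ factors are analytic and invertible in $|w|\le1$ and the $-$ factors in $1\le|w|\le\infty$ [13]. Put $\mathcal H_r(f)=(f_{r+i+j+1})_{i,j\ge0}$. The Geronimo–Case–Borodin–Okounkov identity [14] states that for $r\ge1$
$$\det\mathbf T_r(\varphi)=G(\varphi)^rE(\varphi)\det\big[1-\mathcal H_r(v_-u_+^{-1})\,\mathcal H_r(\tilde u_-^{-1}\tilde v_+)\big].\tag{17}$$

## 4. Spontaneous magnetizations

Let $T<T_c$. By (5), (7) and (15), $\bar M_k^4(\varrho/t_{\rm g})^{2r}\to E(t\chi)$.

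As $T\to0$, we have $\Delta\to\infty$ and $\mathsf A/\Delta\to1+\mathsf X$ uniformly on the circle, so $t\chi=\mathsf{XN}/(\Delta+1)\to1$. At low temperature both Toeplitz operators in $E(t\chi)$ are therefore invertible. Then $E(t\chi)\ne0$, which forces $\varrho=t_{\rm g}$. Both sides of this equality are analytic on $0<T<T_c$, so on that whole interval
$$\varrho=t_{\rm g},\qquad E(t\chi)=\bar M_k^4 .\tag{18}$$

We also have $M_k^4=E(\chi)$, and section 3.1 allows us to apply (16) with $f=\ln t$. By (13), $f_{\pm n}=\sum_i(b_i^n-a_i^n)/2n$ for $n\ge1$. Summing over $n$ gives our first main result. **For every row $k$ and all $T<T_c$,**
$$\boxed{\,M_k^2=\Xi\,\langle+|s_k|-\rangle^2,\qquad \Xi=\prod_{i,j=1}^d\left[\frac{(1-a_ia_j)(1-b_ib_j)}{(1-a_ib_j)^2}\right]^{1/4}.}\tag{19}$$
Since $\Xi$ does not depend on $k$, the magnetization profile of the infinite lattice is exactly proportional to $\bar M_k$.

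Let $\Xi'$ be the product $\Xi$ with all factors containing $a_1$ omitted, so that $\Xi=(1-a^2)^{1/4}h(a)\,\Xi'$. For all $T>0$ define the amplitude
$$\mathcal A_k(T)=\bar M_k^2\,\Xi'\,h(\alpha).\tag{20}$$
By (7) and (11) it is positive and continuous, also at $T_c$. Then $M_k^2=\mathcal A_k(1-\alpha^2)^{1/4}$, and (12) gives, as $T\uparrow T_c$,
$$M_k\sim\mathcal A_k(T_c)^{1/2}\Big[2\mu/\sqrt{-\Delta'(1)}\Big]^{1/8}.\tag{21}$$

For large $L$ one can avoid the matrix (6) by following [8] more closely. Applying (ii) and the second part of (i) to $\mathsf{XN}=\sqrt R\,\chi$ gives the $2L\times2L$ determinant
$$M_k^4=G(\mathsf{XN})^L\,\prod_{u,u'}(1-uu')^{1/2}\,\det\mathbf T_L(\mathsf{NX}/R),\tag{22}$$
where $u$ and $u'$ run over all $2d$ roots in (11).

### 4.1. Case 1: $L=1$

Here $\bar M_1=1$, $\alpha=\tanh V^*/\tanh H$ and $b_1=\tanh V^*\tanh H$. So (19) is the Onsager–Yang formula, in the form given in [15].

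### 4.2. Case 2: $L=2$

If $V_1\ne V_2$, no row is a line of symmetry. Each sector of (6) is two-dimensional. With $V=V_1+V_2$ and $|\vartheta_\pm|<\pi/4$ defined by
$$\tan2\vartheta_+=\frac{\cosh(H_1-H_2)}{\sinh V\cosh(H_1+H_2)},\qquad \tan2\vartheta_-=\frac{\sinh(H_1-H_2)}{\sinh V\sinh(H_1+H_2)},$$
we find
$$M_1=\Xi^{1/2}\cos(\vartheta_+-\vartheta_-),\qquad M_2=\Xi^{1/2}\cos(\vartheta_++\vartheta_-).\tag{23}$$
For $H_2=0$ this gives $M_2/M_1=\tanh V$, as one also finds by summing directly over the spins of row 2.

### 4.3. Case 3: the model with holes

Let $m=2j$. The Laurent polynomials $A$ and $B$ of [1] contain the powers $w^{-j-1},\dots,w^j$ and $w^{-j},\dots,w^{j+1}$, respectively. By [1, (A.41), (A.46)], $A\tilde A\propto\Delta+1$ and $B\tilde B\propto\Delta-1$. Hence all their roots are real and positive by (11).

Their winding numbers can change only when a root reaches the unit circle, which happens only for $B$ at $T_c$. From the explicit forms in [1], $A$ and $B$ are proportional to positive functions in the limit $T\to0$, while $-B/w$ is so in the limit $T\to\infty$. So $A$ always has $j+1$ roots below 1, and $B$ has $j$ for $T<T_c$ and $j+1$ for $T>T_c$. This is the pattern observed in [1, 2].

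## 5. Correlation function below $T_c$

From now on we assume that all $H_l>0$, so that $d=L$. This restriction is removed in section 7.4.

### 5.1. Wiener–Hopf factorization

Since $E(\chi)\ne0$, we can write $\chi=u_-u_+$. We have $\chi(-1)=1$, so we may take $u_\pm(-1)=1$, and then the factors are unique. The relation $\tilde\chi=\chi^{-1}$ gives $u_-=\tilde u_+^{-1}$. Using also $\chi=\mathsf X\chi^{-1}\mathsf X$, and writing $U=u_+$, we get
$$\chi=\tilde U^{-1}U=(\mathsf XU^{-1})(\tilde U\mathsf X).\tag{24}$$
Here $\det U=1$, because $\det U=\det\tilde U$ must be constant. By uniqueness, $U$ is real for real $w$. We may replace $U$ by $gU$ for any constant real $g$ with $\det g=1$.

Both $v_-u_+^{-1}$ and $u_-^{-1}v_+$ now equal
$$\mathsf B=\tilde U\mathsf XU^{-1}=U\phi U^{-1},\qquad \tilde{\mathsf B}=\mathsf B^{-1}=\mathsf B.\tag{25}$$
The matrix $\mathsf S=\sqrt R\,\mathsf{BJ}=U\mathsf{NJ}U^{\rm T}$ is analytic in $0<|w|\le1$, has a pole of order at most $L$ at $w=0$, and is invariant under $w\to1/w$. Hence it is a real symmetric polynomial in $x$ of degree at most $L$, with $\det\mathsf S=-R$.

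The function $\sqrt R=\Delta(1-\Delta^{-2})^{1/2}$ is analytic off the bands and equals $i\epsilon|R|^{1/2}$ on their upper sides. Collapsing the contour for $\mathsf B_n=\mathsf B_{-n}$ onto the bands gives, for $n\ge1$,
$$\mathsf B_n\mathsf J=\int_0^au^{n-1}\nu(u)\,du,\qquad \nu=\frac{\epsilon\,\mathsf S}{\pi|R|^{1/2}}\ \text{ on the bands},\quad \nu=0\ \text{ elsewhere}.\tag{26}$$
By section 3.3, $\nu$ is integrable and positive definite inside the bands.

### 5.2. Expansion in positive terms

For a measure $\nu$ on $[0,a]$ with values in the positive semidefinite real $2\times2$ matrices, put
$$\mathcal G[\nu]=\Big(\int u^{i+j}d\nu\Big)_{i,j\ge0},\qquad \mathcal Z[\nu]=\det(1+\mathsf J\mathcal G[\nu]).$$
Write $d\nu=\sum_{e=1,2}\xi_e\xi_e^{\rm T}d\lambda$ with vector functions $\xi_e$ and a scalar measure $\lambda$. Then $\mathcal Z$ is the Fredholm determinant of the antisymmetric kernel $\xi_e(u)^{\rm T}\mathsf J\xi_{e'}(u')/(1-uu')$. Its principal minors are squares of Pfaffians, which are linear in each $\xi$. Therefore
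$$\mathcal Z[\nu]=\sum_{n\ \rm even}\frac1{n!}\int\Omega_n^{\rm T}\big[d\nu(u_1)\otimes\cdots\otimes d\nu(u_n)\big]\Omega_n,\tag{27}$$
where $\Omega_n(u_1,\dots,u_n)\in(\mathbb R^2)^{\otimes n}$ has components $\operatorname{Pf}\big[\mathsf J_{e_ie_j}/(1-u_iu_j)\big]$. Each integrand is non-negative and increases with $\nu$ in the order of symmetric matrices.

By (26), $\mathcal H_r(\mathsf B)=-\mathcal G\mathsf J$ with $\mathcal G=\mathcal G[u^r\nu]$. Transposition gives $\det(1-\mathcal G\mathsf J)=\det(1+\mathsf J\mathcal G)$, so the Fredholm determinant in (17) is $\mathcal Z[u^r\nu]^2$. With $\Pi=u_1\cdots u_n$ we conclude that
$$C_k(r)=M_k^2\sum_{n\ \rm even}\frac1{n!}\int I_n\,\Pi^r\,d^nu,\qquad I_n=\Omega_n^{\rm T}\big[\nu(u_1)\otimes\cdots\otimes\nu(u_n)\big]\Omega_n .\tag{28}$$

## 6. Correlation function above $T_c$

Conjugation by $\mathsf Q=\begin{pmatrix}0&1\\-w&0\end{pmatrix}$ interchanges $\mathsf X$ and $\mathsf Y$. Consider $\mathsf A^*=\mathsf Q^{-1}\mathsf A\mathsf Q$. Moving its last factor to the front is a constant similarity that commutes with $\mathsf X$, and gives the matrix (2) of a row of the dual model. That model has the same $\Delta$ and the opposite $\mu$, so it is below its critical temperature. We mark its quantities by a star, except that $U$, $\mathsf B$, $\mathsf S$ and $\nu$ will now refer to $\mathsf A^*$ without one.

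Let $e_1,e_2$ be the coordinate vectors. The first factor of $\mathsf A^*$ is $e^{2H_k\mathsf Y}$, so the range of $\lim_{w\to0}w^L\mathsf A^*$ is spanned by $e_1$. Hence $v=U(0)e_1$ is an eigenvector of $\mathsf B(0)$.

### 6.1. Reduction to the dual model

We treat the plane and the cylinder together. Let $\tau=\tau_{\rm g}\tau_+\tilde\tau_+$ stand for either $1$ or $t$, and let $r'=r-1\ge1$.

Since $\mathsf Q^{-1}e_1=e_2$ and $\mathsf Q^{-1}e_2=-e_1/w$, the matrix $\mathbf T_r(\tau\phi)$ is, up to order and signs, $\mathbf T_{r'}(\tau\phi^*)$ bordered by the rows and columns of $w^{-1}e_1$ and $w^{r'}e_2$. Multiplication by $\operatorname{diag}(1,-1)$ makes both matrices antisymmetric. The $2\times2$ Schur complement is then antisymmetric too. Calling its off-diagonal entry $\pm\Sigma$, we have
$$C_k(r)=C^*(r')\,|\Sigma|\quad(\tau=1),\qquad \bar C_k(r)=\bar C^*(r')\,|\Sigma|\quad(\tau=t).\tag{29}$$

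Explicitly, let $y=w^{-1}e_1+\sum_{i=0}^{r'-1}y_iw^i$ be determined by $\tau\chi^*y=y_-+w^{r'}y_+$, where $y_-$ has only negative and $y_+$ only non-negative powers of $w$. Then $\Sigma=e_1^{\rm T}y_+(0)$. Put
$$\eta=\tilde\tau_+^{-1}\tilde Uy_-,\qquad \zeta=\tau_+^{-1}U\mathsf Xy_+,\qquad \mathsf B^\tau=\mathsf B\,\tilde\tau_+/\tau_+ .$$
The two factorizations (24) turn the equation for $y$ into
$$\tau_{\rm g}\tau_+Uy=\eta+w^{r'}\tilde{\mathsf B}^\tau\zeta,\qquad \tau_{\rm g}\tilde\tau_+\tilde U\mathsf Xy=\mathsf B^\tau\eta+w^{r'}\zeta.\tag{30}$$

Take the negative powers of the first equation and the powers $\ge r'$ of the second. With $\boldsymbol\eta=(\eta_{-1},\eta_{-2},\dots)$, $\boldsymbol\zeta=(\zeta_0,\zeta_1,\dots)$, $\mathbf v=(v,0,0,\dots)$ and $\mathcal H=\mathcal H_{r'}(\mathsf B^\tau)$, they read
$$\boldsymbol\eta=\tau_{\rm g}\mathbf v-\mathcal H\boldsymbol\zeta,\qquad \boldsymbol\zeta=-\mathcal H\boldsymbol\eta .$$
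The operator $1-\mathcal H^2$ is invertible by (17). Since $U^{\rm T}\mathsf JU=\mathsf J$, we have $\Sigma=v^{\rm T}\mathsf J\zeta_0$, and so
$$\Sigma=-\tau_{\rm g}\,\mathbf v^{\rm T}\mathsf J\mathcal H(1-\mathcal H^2)^{-1}\mathbf v.\tag{31}$$

### 6.2. The plane

For $\tau=1$, put $\mathcal G=\mathcal G[u^{r'}\nu]$. The symmetric part of $\mathcal G(1+\mathsf J\mathcal G)^{-1}$ is $\mathcal G[1-(\mathsf J\mathcal G)^2]^{-1}$, so (31) becomes
$$-\Sigma=(\mathsf J\mathbf v)^{\rm T}\mathcal G(1+\mathsf J\mathcal G)^{-1}\mathsf J\mathbf v .$$
Adding a point mass $\lambda vv^{\rm T}$ at $u=0$ adds $\lambda\mathbf v\mathbf v^{\rm T}$ to $\mathcal G$. By the rank-one determinant formula and $\mathbf v^{\rm T}\mathsf J\mathbf v=0$, this multiplies $\mathcal Z$ by $1-\lambda\Sigma$. Taking the coefficient of $\lambda$ in (27), and using (28) for $C^*$, we obtain
$$C_k(r)=M^{*2}\sum_{n\ \rm odd}\frac1{n!}\int I_n\,\Pi^{r-1}d^nu,\qquad I_n=\Omega_{n+1}^{\rm T}\big[vv^{\rm T}\otimes\nu(u_1)\otimes\cdots\otimes\nu(u_n)\big]\Omega_{n+1},\tag{32}$$
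where $\Omega_{n+1}$ is evaluated at $(0,u_1,\dots,u_n)$.

### 6.3. The cylinder

For $\tau=t$ we use $t\sqrt R=\Delta-1$ to write
$$\mathsf B^t_n\mathsf J=\frac{t_{\rm g}}{2\pi i}\oint\frac{t_+(w)^2\,\mathsf S}{\Delta-1}\,w^{n-1}dw .$$
The dominant pole is the simple one at $w=a$, so $\|\mathcal H\|=O(a^r)$. To leading order in (31) only its residue is needed. By (7) and (18), $\bar C^*(r')\sim\bar M^{*2}t_{\rm g}^{r'}$. Comparing (29) with (7), we find $\varrho=t_{\rm g}a$ and
$$\bar M_k^2=\bar M^{*2}\,\frac{t_{\rm g}\,t_+(a)^2}{a\,\partial_w\Delta(a)}\,(\mathsf Jv)^{\rm T}\mathsf S(x_1)\mathsf Jv.\tag{33}$$
Here we have used that the last factor is nonzero, which is shown in section 7.2.

## 7. Comparison with the diagonal correlation

### 7.1. The diagonal correlation

Let $D(r)=\det\mathbf T_r(\Phi_\alpha)$, where $\Phi_\alpha=[(1-\alpha/w)/(1-\alpha w)]^{1/2}$ and $\Phi_\alpha(-1)=1$. This is the correlation $\langle\sigma_{0,0}\sigma_{r,r}\rangle$ of the uniform lattice with $\sinh2H\sinh2V=1/\alpha$ [15].

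The derivations of (28) and (32) apply to
$$\phi^0=\begin{pmatrix}0&\Phi_a\\1/\Phi_a&0\end{pmatrix},\qquad U^0=\operatorname{diag}\big((1-aw)^{1/2},(1-aw)^{-1/2}\big),$$
because conjugation by $\mathsf Q$ replaces $\Phi_a$ by $-1/(w\Phi_a)=\Phi_{1/a}$. Thus $D(r)$ is given by (28) or (32), with prefactor $(1-a^2)^{1/4}$, vector $v=e_1$ and density
$$\nu^0(u)=\pi^{-1}\operatorname{diag}(\gamma,1/\gamma),\qquad \gamma^2=2a(x-x_1)=(1-au)(a/u-1),\qquad 0<u<a.\tag{34}$$
We call the corresponding integrands $I_n^0$.

### 7.2. The density near the edge of the first band

For $T<T_c$, let $v$ be any real eigenvector of $\mathsf B(0)$. On either side of $T_c$ we now use the freedom $U\to gU$, under which $\mathsf S\to g\mathsf Sg^{\rm T}$ and $v\to gv$.

First we make $v=\kappa e_1$. Then $\mathsf B(0)$ is upper triangular, so $S_{22}$ has degree at most $L-1$. It alternates in sign over the $L$ bands. Hence it has exactly $L-1$ zeros, all at $x\ge x_1+\ell$. In particular $S_{22}(x_1)>0$.

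Next, a shear that fixes $e_1$ makes $S_{12}(x_1)=0$. Since $\det\mathsf S(x_1)=0$, also $S_{11}(x_1)=0$. The remaining $L-1$ zeros of $S_{11}$ are again at $x\ge x_1+\ell$, by the alternation of signs.

Finally, a diagonal $g$ makes $\pi\gamma\nu_{22}\to1$ as $x\downarrow x_1$. In that limit $\nu_{12}\to0$, and $\det(\pi\nu)=1$ then gives $\pi\nu_{11}/\gamma\to1$.

Let $\delta=x-x_1\le\ell/2$. Each of $S_{22}$, $S_{11}/\delta$ and $R/\delta$ is a constant times fewer than $2L$ factors $1-\delta/\ell'$ with $\ell'\ge\ell$. Therefore the matrix $\mathsf F=(\nu^0)^{-1/2}\nu\,(\nu^0)^{-1/2}$ satisfies
$$\det\mathsf F=1,\qquad F_{11},\,F_{22}=1+O(\delta),\qquad F_{12}^2=F_{11}F_{22}-1=O(\delta).\tag{35}$$
Its eigenvalues are thus $\exp(\pm O(\sqrt\delta))$. The constants here depend only on $L$ and $\ell$. No estimate on the Wiener–Hopf factor $U$ has been used, and so (35) is uniform as $T\to T_c$.

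### 7.3. The amplitude above $T_c$

The last factor in (33) is now $\kappa^2S_{22}(x_1)$. The normalization of $\nu_{22}$, and (13) expanded at $w=a$, give respectively
$$S_{22}(x_1)^2=\frac{2a\,\partial_w\Delta(a)}{1-a^2},\qquad a\,\partial_w\Delta(a)=2t_{\rm g}^2\,t_+(a)^2\,h(1/a)^2 .$$
So (33) reduces to $\bar M_k^2=\kappa^2\bar M^{*2}h(a)/h(\alpha)$. Applying (19) to the dual model, we find
$$\kappa^2M^{*2}=(1-a^2)^{1/4}\mathcal A_k .\tag{36}$$
Hence on both sides of $T_c$ the prefactor in the expansion of $C_k$ is $\mathcal A_k$ times that of $D$. We absorb $\kappa^2$ into the prefactor and take $v=e_1$ in $I_n$.

### 7.4. Uniform bounds

Remove the exponential decay by defining
$$\hat C_k(r)=\begin{cases}a^{-2r}\,[C_k(r)-M_k^2],&T<T_c,\\ a^{-r}\,C_k(r),&T\ge T_c,\end{cases}\tag{37}$$
and define $\hat D(r)$ in the same way from $D(r)$. Let $n_0=2$ below $T_c$ and $n_0=1$ above, and put $\omega=\Pi/a^{n_0}$. By (28) and (32), $\hat C_k(r)$ and $\hat D(r)$ are integrals of $\omega^r$ against positive measures on configurations of $n\ge n_0$ points, on which $\omega\le1$.

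Restrict $T\ne T_c$ to a compact interval of positive temperatures, which may contain $T_c$. Let $u_0$ be the point where $\delta=\ell/2$. Then $u_0$ is bounded away from zero, and $u_0/a\le q$ for some fixed $q<1$. On $[u_0,a]$,
$$\delta=\frac{(a-u)(1-au)}{2au}=O\Big(\ln\frac au\Big),\qquad \sqrt\delta\le\frac{1-u}{\sqrt{2u}}=O\Big(\ln\frac1u\Big).$$

First consider configurations with all $u_i\ge u_0$. By (35) and the monotonicity of the integrands, there is a constant $c_1$ such that
$$\Pi^{c_1}I_n^0\le I_n\le\Pi^{-c_1}I_n^0\qquad\text{for all }n.$$
For $n\ge n_0+2$ we have $\Pi\le a^{2n_0}$, and so $\Pi\ge\omega^2$. For $n=n_0$ we use the explicit forms
$$I_1=\nu_{22},\qquad I_2=\frac{\nu_{11}\nu'_{22}+\nu_{22}\nu'_{11}-2\nu_{12}\nu'_{12}}{(1-u_1u_2)^2},$$
where $\nu=\nu(u_1)$ and $\nu'=\nu(u_2)$. By (35), $I_{n_0}/I^0_{n_0}=1+O(\sum_i\delta_i)$. This ratio is also bounded below by $\Pi^{c_1}$, so its logarithm is $O(\ln(1/\omega))$. Thus there is an integer $c$ such that
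$$\omega^cI_n^0\le I_n\le\omega^{-c}I_n^0\qquad\text{for all }n\ge n_0 .\tag{38}$$
The factors $\omega^{\pm c}$ simply shift $r$ by $\pm c$.

All other configurations have $\omega\le q$. By positivity, their total contribution to $\hat C_k(r)$ is at most $q^{r-2}\hat C_k(2)\le q^{r-2}a^{-4}$. The same bound holds for $\hat D(r)$. Combining this with (36) and (38), and increasing $c$ if necessary, we obtain
$$\boxed{\ \mathcal A_k\hat D(r+c)-c\,q^r\ \le\ \hat C_k(r)\ \le\ \mathcal A_k\hat D(r-c)+c\,q^r\qquad(r\ge c+2).\ }\tag{39}$$

The constants depend only on $L$, on upper bounds for $x_1$ and $\mathcal A_k$, and on positive upper and lower bounds for $\ell$. Now let some of the $H_l$ tend to zero, keeping $d\ge1$. The surplus roots $a_i,b_i$ tend to zero, while $x_1$, $\ell$, $\mathcal A_k$ and $C_k(r)$ converge to their values in the limiting model. So (39) holds for that model too. Letting $T\downarrow T_c$ at fixed $r$ extends it to $T_c$.

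This proves our second main result. **For every periodic layering and every compact interval of positive temperatures, there are constants $c$ and $q<1$ such that (39) holds in every row and at every temperature of the interval.**

## 8. Asymptotic behavior of the correlation function

We now insert the classical expansions of the diagonal correlation [15, chapter XI] into (39). At fixed $T$, the function $\hat D(r)$ is a power of $r$ times a constant, up to a factor $1+O(1/r)$. The shifts by $\pm c$ therefore affect only the error terms.

### 8.1. Correlation for $T<T_c$

With $M_k$ given by (19),
$$C_k(r)=M_k^2\left[1+\frac{a^{2r+2}}{2\pi(1-a^2)^2r^2}\big(1+O(r^{-1})\big)\right].\tag{40}$$

### 8.2. Correlation for $T>T_c$

With $\mathcal A_k$ given by (20),
$$C_k(r)=\frac{\mathcal A_k(T)\,a^r}{(1-a^2)^{1/4}\sqrt{\pi r}}\big(1+O(r^{-1})\big).\tag{41}$$
Equations (40) and (41) extend the central-row results of [1] to all rows.

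### 8.3. Correlation at $T_c$

Here, with $\zeta$ the Riemann zeta function,
$$C_k(r)=2^{1/12}e^{3\zeta'(-1)}\,\mathcal A_k(T_c)\,r^{-1/4}\big(1+O(r^{-1})\big).\tag{42}$$
For $L=1$, (20) gives $\mathcal A_1(T_c)=[(1+b_1)/(1-b_1)]^{1/4}$, which is the known amplitude of the row correlation [15].

### 8.4. The scaling limit

Let $r\to\infty$ and $T\to T_c$ from above ($+$) or below ($-$), with $r|\ln\alpha|\to s\in(0,\infty)$. Then $r^{1/4}D(r)$ tends to the Painlevé III scaling function $F_\pm(s)$ of Wu, McCoy, Tracy and Barouch [10, 16]. A bounded shift of $r$ does not change $s$, and the constants in (39) are uniform in $T$. Hence
$$r^{1/4}C_k(r)\to\mathcal A_k(T_c)\,F_\pm(s).\tag{43}$$

## 9. Summary

For any periodically layered ferromagnetic Ising model on the square lattice, the spontaneous magnetization of every row is given by (19), or equivalently by (22). It vanishes with exponent $1/8$ and the amplitude in (21).

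The correlation along every row satisfies (39). Its asymptotic behavior is given by (40) below $T_c$, by (41) above $T_c$, by (42) at $T_c$ and by (43) in the scaling limit. In all four regimes the row enters the leading behavior only through the factor $\langle+|s_k|-\rangle^2$.

For the model with holes of [1], this covers all rows of the strips and strings, and section 4.3 proves the pattern of roots on which the central-row results rested. We have not treated two spins in different rows, or the models of [2] in which the strings are more than one lattice spacing apart. The constants in (39) are also not claimed to be uniform in the period $L$.
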